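\documentclass{scrartcl}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newcommand{\bbbc}{\mathbb{C}}
\newcommand{\bbbr}{\mathbb{R}}
\newcommand{\bbbz}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Idx}{\mathcal{I}}
\newcommand{\Adm}{\mathcal{L}^+}
\newcommand{\Nd}{\mathcal{N}}
\newcommand{\Nr}{\mathcal{N}_{\mathrm{row}}}
\newcommand{\Nc}{\mathcal{N}_{\mathrm{col}}}
\newcommand{\Bl}{\mathcal{B}}
\newcommand{\DHH}{\mathcal{DH}^2}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Csn}{C_\text{sn}}
\newcommand{\Crs}{C_\text{rs}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sons}{sons}
\DeclareMathOperator{\desc}{desc}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\brow}{row}
\DeclareMathOperator{\bcol}{col}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sd}{sd}
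\DeclareMathOperator{\mem}{mem}
\DeclareMathOperator{\Inf}{Inf}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\emph{Proof.}}{\hfill$\Box$\medskip}
\allowdisplaybreaks
\title{Directional $\mathcal{H}^2$-matrix compression with a
depth-independent quasi-optimality constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Directional $\mathcal{H}^2$-matrices, and with them $\mathcal{H}^2$-,
HSS and butterfly matrices, owe their efficiency to nested bases.
The usual way to construct such bases is to truncate singular value
decompositions level by level. The resulting Frobenius error can exceed
the best possible one by a factor that grows like the square root of
the number of levels.

We remove this growth by \emph{damping} the singular values that are
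kept. For an arbitrary $n\times n$ matrix, the new algorithm takes
$\Ord(rn^2)$ operations and returns an approximation of rank $r$ whose
error is at most $\sqrt{(r+1)/(r+1-k)}$ times that of the best
approximation of rank $k$, for all $k\leq r$ and for trees of any depth.

If an accuracy $\epsilon$ is prescribed instead of a rank, the algorithm
finds local ranks whose storage bound is at most six times the smallest
one that allows the accuracy $\epsilon/2$.

The error constant is optimal for all $k$ and $r$: if the Unique Games
Conjecture holds and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, no
polynomial-time algorithm guarantees a smaller one for all trees.
\end{abstract}

% ============================================================
\section{Introduction}

A Galerkin discretization of the Helmholtz single layer operator on a
surface $\Omega\subseteq\bbbr^3$, with wave number $\kappa$ and basis
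functions $(\varphi_i)_{i\in\Idx}$, produces a dense matrix
$G\in\bbbc^{\Idx\times\Idx}$ of dimension $n=\#\Idx$ with entries
\begin{equation*}
  g_{ij}=\int_\Omega\int_\Omega \varphi_i(x)
   \frac{\exp(\mathrm{i}\kappa\|x-y\|)}{4\pi\|x-y\|}\varphi_j(y)\,dy\,dx .
\end{equation*}
For large $\kappa$, data-sparse approximations of $G$ are provided by
\emph{butterfly schemes} \cite{MB96} and by \emph{directional methods}
\cite{Br91,EY07}. The algebraic structure behind the latter is the
\emph{directional $\mathcal{H}^2$-matrix}, or $\DHH$-matrix
\cite{BKV15,BM17,Bo17}.

B\"orm \cite{Bo17} shows that, under geometric assumptions, a
$\DHH$-matrix of local rank $k$ can be stored in
$\Ord(nk+\kappa^2k^2\log n)$ units. Extending \cite{BH02}, he also gives
an algorithm that approximates an arbitrary matrix in this format in
$\Ord(kn^2)$ operations, and he bounds its error by the accumulated
local truncation errors. Later work \cite{BB20,BH23} reduces time and
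memory for matrices that come from directional interpolation.

Our subject is the distance between the computed approximation and the
\emph{best} one. Let $\DHH(k)$ be the set of $\DHH$-matrices of rank $k$
for given trees and directions, let $p$ be the depth of the cluster
tree, and let errors be measured in the Frobenius norm. The error of the
algorithm of \cite{Bo17} is at most $\sqrt{2p+2}\,\dist(G,\DHH(k))$, see
Remark~\ref{re:undamped}.

The best guarantees we know of for special cases of the format also grow
like $\sqrt p\sim\sqrt{\log n}$. They are due to Amsel et al.\
\cite{Am26} for \emph{HSS matrices}, to Le et al.\ \cite{Le25} and
Persson et al.\ \cite{Pe26} for \emph{butterfly matrices}, and to
Yesypenko \cite{Ye26} for \emph{$\mathcal{H}^2$-matrices}. The papers
\cite{Am26,Pe26,Ye26} also treat access to $G$ through matrix-vector
products, which we do not consider.

We present an algorithm with the same order of complexity as that of
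\cite{Bo17} that computes $\widetilde G\in\DHH(r)$ with
\begin{align}\label{eq:main}
  \|G-\widetilde G\|
  &\leq\sqrt{\frac{r+1}{r+1-k}}\,\dist(G,\DHH(k)) &
  &\text{ for all } k\leq r .
\end{align}
The constant depends neither on $n$ nor on $\kappa$ nor on the trees.
It is $\sqrt{k+1}$ for $r=k$, so for a fixed rank the factor
$\sqrt{\log n}$ is replaced by a constant in all of the formats named
above. It is $\sqrt2$ for $r=2k-1$, and it is below $\sqrt{1+\epsilon}$
for $r\geq k+k/\epsilon$. No analysis of the standard algorithm can give
such a result, because that algorithm needs $r\gtrsim kp$ to reach a
bounded factor.

The algorithm subtracts the square of the first discarded singular value
from the squares of the retained ones. This operation is borrowed from
Liberty's \emph{Frequent Directions} method \cite{Li13}, and the constant
in (\ref{eq:main}) is the one known for that method \cite{GLPW16}.
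There, all truncations serve to find a single subspace. Here we have to
find many subspaces for overlapping submatrices, and we obtain the
estimate by following the unknown residual of the best approximation
through the algorithm. The argument can be seen as a matrix version of
the local ratio technique for covering problems \cite{BE85}.

Related results are available for \emph{tensor networks}. Mahankali,
Woodruff and Zhang \cite{MWZ22} reach the factor $1+\epsilon$ for tensor
trains with a rank that grows with the order of the tensor. Closest in
spirit to our work is a leaves-to-root compression by Cedillo Vayson de
Pradenne and Cotler \cite{CC26}. Their rank $\Ord(k/\eta^2)$ does not
depend on the size of the network and serves to learn a network of rank
$k$ up to an additive tolerance $\eta$. The bound (\ref{eq:main}) concerns
a different format and is relative to the best approximation error,
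however small that is.

The remaining sections proceed as follows. Section~2 defines
$\DHH$-matrices and characterizes them by the ranks of submatrices.

Section~3 describes the algorithm and proves the basic estimate,
Theorem~\ref{th:error}, which is valid for any choice of thresholds.

Section~4 contains the two main upper bounds.
Theorem~\ref{th:quasi} establishes (\ref{eq:main}), and
Theorem~\ref{th:storage} shows that a prescribed accuracy can be reached
with a quasi-optimal distribution of local ranks.

Section~5 bounds the work, both for dense input and for input that is
already a $\DHH$-matrix.

Section~6 is concerned with lower bounds. Theorem~\ref{th:undamped} shows
that the standard algorithm does lose a factor depending on the depth,
and Theorem~\ref{th:hardness} shows that improving the constant in
(\ref{eq:main}) is Unique-Games-hard.

All results are theoretical, and the algorithm is analyzed in exact
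arithmetic.

% ============================================================
\section{\texorpdfstring{Directional $\mathcal{H}^2$-matrices}
                        {Directional H2-matrices}}

We write $\|\cdot\|$ for the Frobenius norm and $\|\cdot\|_2$ for the
spectral norm. The singular values $\sigma_1(A)\geq\sigma_2(A)\geq\dots$
of a matrix are continued by zeros, and matrices without rows or columns
are allowed. The following definition collects the structures introduced
in \cite[Section~2]{Bo17}.

\begin{definition}[Format]
A \emph{format} for $\Idx$ consists of the following data.
\begin{itemize}
\item A \emph{cluster tree} of depth $p$. Each cluster $t$ carries a
  non-empty set $\hat t\subseteq\Idx$. The root has level $0$ and carries
  $\Idx$, and the sons of a non-leaf cluster partition its set.
\item A \emph{block tree}. Its nodes are pairs of clusters, starting with
  the pair of roots, and a non-leaf node $(t,s)$ has the sons
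  $\sons(t)\times\sons(s)$. The sets $\hat t\times\hat s$ of its leaves
  partition $\Idx\times\Idx$. A subset $\Adm$ of the leaves is called
  \emph{admissible}.
\item Finite sets $\mathcal{D}_\ell\subseteq\bbbr^3$ of
  \emph{directions} (unit vectors or zero) and maps
  $\sd_\ell:\mathcal{D}_\ell\to\mathcal{D}_{\ell+1}$ that send each
  direction to a nearest one on the next level.
\item A direction $c_b\in\mathcal{D}_{\level(t)}$ for each
  $b=(t,s)\in\Adm$.
\end{itemize}
\end{definition}

We fix a format. A \emph{directed cluster} is a pair $\alpha=(t,c)$ with
$c\in\mathcal{D}_{\level(t)}$. We let $\hat\alpha:=\hat t$ and
\begin{equation*}
  \sons(\alpha):=\{(t',\sd_{\level(t)}(c))\ :\ t'\in\sons(t)\}.
\end{equation*}
A directed cluster may have several fathers. Its descendants
$\desc(\alpha)$, including $\alpha$ itself, nevertheless form a tree,
namely a copy of the subtree rooted at $t$.

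For $b=(t,s)\in\Adm$ we set $\brow(b):=(t,c_b)$, $\bcol(b):=(s,c_b)$ and
$G_b:=G|_{\hat t\times\hat s}$. Let $\Nr$ be the union of the sets
$\desc(\brow(b))$ and $\Nc$ the union of the sets $\desc(\bcol(b))$.
We treat $\Nr$ and $\Nc$ as disjoint and denote their union by $\Nd$.

\begin{definition}[Directional $\mathcal{H}^2$-matrix]
Let $\bk=(k_\alpha)_{\alpha\in\Nd}$ be a family of non-negative integers.
Matrices $V_\alpha\in\bbbc^{\hat\alpha\times k_\alpha}$, $\alpha\in\Nd$,
form a pair of \emph{directional cluster bases} if there are
\emph{transfer matrices} $E_{\alpha'\alpha}$ with
\begin{align}\label{eq:nested}
  V_\alpha|_{\hat\alpha'}&=V_{\alpha'}E_{\alpha'\alpha} &
  &\text{ for all }\alpha\in\Nd,\ \alpha'\in\sons(\alpha),
\end{align}
where $|_{\hat\alpha'}$ restricts the rows. The set $\DHH(\bk)$ consists
of all $H\in\bbbc^{\Idx\times\Idx}$ for which there are such bases and
\emph{coupling matrices} $S_b$ with
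\begin{align*}
  H_b&=V_{\brow(b)}S_bV_{\bcol(b)}^* & &\text{ for all } b\in\Adm .
\end{align*}
If $k_\alpha=k$ for all $\alpha$, we write $\DHH(k)$.
\end{definition}

The set $\DHH(k)$ is the class studied in \cite{Bo17}, since directed
clusters outside of $\Nd$ do not contribute to any block.

A directed cluster $\alpha\in\Nr$ takes part in representing the blocks
in
\begin{equation*}
  \Bl_\alpha:=\{b\in\Adm\ :\ \alpha\in\desc(\brow(b))\}.
\end{equation*}
We have $\Bl_\alpha\subseteq\Bl_{\alpha'}$ for $\alpha'\in\sons(\alpha)$.
A \emph{row family} is a family $X=(X_b)_{b\in\Adm}$ of matrices such
that, for $b=(t,s)$, the matrix $X_b$ has the row index set $\hat t$ and
any number of columns. We let $X_\alpha$ be the matrix obtained by
placing $X_b|_{\hat\alpha}$, $b\in\Bl_\alpha$, side by side.

For $\alpha\in\Nc$ and \emph{column families} we use the same definitions
with $\bcol(b)$ and $\hat s$. A matrix $G$ gives rise to the row family
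$(G_b)$ and the column family $(G_b^*)$, so $G_\alpha$ is defined for all
$\alpha\in\Nd$. It is a submatrix of $G$ or of $G^*$.

\begin{lemma}[Ranks]\label{le:ranks}
We have $H\in\DHH(\bk)$ if and only if $\rank H_\alpha\leq k_\alpha$ for
all $\alpha\in\Nd$.
\end{lemma}
\begin{proof}
If $H\in\DHH(\bk)$, repeated use of (\ref{eq:nested}) shows that every
column of $H_\alpha$ lies in the range of $V_\alpha$.

Conversely, choose $V_\alpha$ with $k_\alpha$ columns and the same range
as $H_\alpha$. For a son $\alpha'$, all columns of
$H_\alpha|_{\hat\alpha'}$ are columns of $H_{\alpha'}$, so
(\ref{eq:nested}) can be satisfied. The ranges of $H_b$ and $H_b^*$ are
contained in those of $V_{\brow(b)}$ and $V_{\bcol(b)}$, so $S_b$ exists.
\end{proof}

In particular, $\DHH(\bk)$ is closed and best approximations exist.

\begin{remark}[Special formats]\label{re:special}
With one direction per level we obtain $\mathcal{H}^2$-matrices, and if
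the admissible blocks are the pairs of distinct siblings, we obtain HSS
matrices.

We may also use words over $\{0,\dots,m-1\}$ as directions, with $\sd$
deleting the last letter. Indeed, if $(y_1,\dots,y_j)$ is placed at the
angle $\sum_i y_i(4m)^{-i}$ on a great circle, the nearest word of length
$j-1$ is its prefix.

For example, take a perfect binary tree of depth $2h$ and identify the
clusters on level $h$ with binary words. Let all pairs $(t,s)$ on this
level be admissible with $c_{(t,s)}=t+s$, added letterwise modulo two.
The matrices $H_\alpha$ then are, up to adjoints, the submatrices
belonging to two clusters whose levels add up to $2h$.
By Lemma~\ref{le:ranks}, $\DHH(k)$ is the class of butterfly matrices of
\cite{Pe26}.
\end{remark}

% ============================================================
\section{Compression algorithm}

In a standard truncation step, the discarded part of $G_\alpha$ can be
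bounded by the corresponding part of the residual $G-H$ of a best
approximation $H$. The same part of the residual may, however, be
responsible for a loss on every level. We therefore look for a step that
\emph{reduces} the residual by an amount comparable to the loss,
whatever $H$ may be.

\begin{definition}[Damped truncation]
Let $A$ be a matrix with singular values $\sigma_j$ and left singular
vectors $u_j$, let $\tau\geq0$, and let
$\rho:=\#\{j\ :\ \sigma_j>\tau\}$. We call
\begin{equation*}
  M:=\diag\Bigl(\sqrt{1-\tau^2/\sigma_j^2}\Bigr)_{j=1}^{\rho}
     \begin{pmatrix}u_1&\cdots&u_\rho\end{pmatrix}^*
\end{equation*}
the \emph{damped truncation} for $A$ with \emph{threshold} $\tau$.
Its \emph{rank} is $\rho$, and its \emph{loss} is
$\lambda:=\sum_j\min\{\sigma_j,\tau\}^2$.
\end{definition}

\begin{lemma}[Damped truncation]\label{le:damped}
We have $\|M\|_2\leq1$ and
\begin{align}\label{eq:loss}
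  \|A\|^2-\|MA\|^2&=\lambda, &
  \|Ax\|^2-\|MAx\|^2&\leq\tau^2\|x\|^2\quad\text{ for all vectors }x.
\end{align}
Every matrix $Z$ with $\rank(A-Z)\leq k$ satisfies
\begin{equation}\label{eq:residual}
  \|Z\|^2-\|MZ\|^2\geq\lambda-k\tau^2 .
\end{equation}
\end{lemma}
\begin{proof}
The bound $\|M\|_2\leq1$ is clear, so we can define
$D:=(I-M^*M)^{1/2}$ and have $\|Z\|^2-\|MZ\|^2=\|DZ\|^2$ for all $Z$.
The matrix $D$ multiplies $u_j$ by $\tau/\sigma_j$ for $j\leq\rho$ and is
the identity on the orthogonal complement of these vectors. Hence $DA$
has the singular values $\min\{\sigma_j,\tau\}$, which proves
(\ref{eq:loss}). Since $D(A-Z)$ has rank at most $k$, the Eckart--Young
theorem yields
\begin{equation*}
  \|DZ\|^2=\|DA-D(A-Z)\|^2
  \geq\sum_{j>k}\min\{\sigma_j,\tau\}^2\geq\lambda-k\tau^2 .
\end{equation*}
\end{proof}

The procedure ``sweep'' in Figure~\ref{fi:algorithm} visits the directed
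clusters in the same order as the algorithm of \cite{Bo17}, but passes
damped coefficients on to the fathers. The thresholds $\tau_\alpha$ are
left open for now and may depend on all data computed so far.

\begin{figure}
\begin{tabbing}
  \textbf{procedure} sweep($\Nd'$, $X$);\\
  \textbf{for} $\alpha\in\Nd'$, sons before fathers, \textbf{do begin}\\
  \quad\=\textbf{if} $\sons(\alpha)=\emptyset$ \textbf{then}\\
  \>\quad\=$\widehat X_\alpha\gets X_\alpha$;\quad
           $\widehat C_\alpha\gets I$\\
  \>\textbf{else begin}\\
  \>\>Form $\widehat X_\alpha$ by stacking $R_{\alpha'}$,
      $\alpha'\in\sons(\alpha)$, restricted to the columns of $X_\alpha$;\\
  \>\>$\widehat C_\alpha\gets\diag(C_{\alpha'})_{\alpha'\in\sons(\alpha)}$\\
  \>\textbf{end};\\
  \>Choose $\tau_\alpha\geq0$;\\
  \>Find the damped truncation $M_\alpha$ for $\widehat X_\alpha$,
    its rank $r_\alpha$ and its loss $\lambda_\alpha$;\\
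  \>$R_\alpha\gets M_\alpha\widehat X_\alpha$;\\
  \>Find a thin QR factorization
    $\widehat C_\alpha M_\alpha^*=\widehat Q_\alpha C_\alpha$\\
  \textbf{end}\\[1.5ex]
  \textbf{procedure} compress($G$);\\
  sweep($\Nr$, $(G_b)_{b\in\Adm}$);\\
  \textbf{for} $b\in\Adm$ \textbf{do}
    $Y_b\gets$ adjoint of the part of $R_{\brow(b)}$ belonging to $b$;\\
  sweep($\Nc$, $(Y_b)_{b\in\Adm}$);\\
  \textbf{for} $b\in\Adm$ \textbf{do}
    $\widetilde S_b\gets Q_{\brow(b)}^*G_bQ_{\bcol(b)}$
\end{tabbing}
\caption{Compression by damped truncation}
\label{fi:algorithm}
\end{figure}

To describe the result, we introduce matrices that are never formed
explicitly. We let $\widehat T_\alpha:=I$ and
$Q_\alpha:=\widehat Q_\alpha$ if $\alpha$ has no sons, and
\begin{align*}
  \widehat T_\alpha&:=\diag(T_{\alpha'})_{\alpha'\in\sons(\alpha)}, &
  Q_\alpha&:=\diag(Q_{\alpha'})_{\alpha'\in\sons(\alpha)}\widehat Q_\alpha
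\end{align*}
otherwise. In both cases we set $T_\alpha:=M_\alpha\widehat T_\alpha$.
Induction from the leaves upwards gives
\begin{gather}
  \widehat X_\alpha=\widehat T_\alpha X_\alpha,\qquad
  R_\alpha=T_\alpha X_\alpha,\label{eq:invariant1}\\
  Q_\alpha^*Q_\alpha=I,\qquad T_\alpha^*=Q_\alpha C_\alpha,\qquad
  \|C_\alpha\|_2=\|T_\alpha\|_2\leq1.\label{eq:invariant2}
\end{gather}
The matrices $Q_\alpha$ satisfy (\ref{eq:nested}), and their transfer
matrices are the blocks of $\widehat Q_\alpha$.

The procedure ``compress'' applies the second sweep to
$Y_b=(T_{\brow(b)}G_b)^*$, i.e., to the damped output of the first.
The damping only influences the choice of the bases: the final
approximation is the orthogonal projection given by
\begin{align*}
  \widetilde G_b&:=Q_{\brow(b)}\widetilde S_bQ_{\bcol(b)}^* &
  &\text{ for all }b\in\Adm,
\end{align*}
and it coincides with $G$ on the inadmissible leaves. We have
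$\widetilde G\in\DHH(\br)$ with $\br=(r_\alpha)_{\alpha\in\Nd}$.

\begin{lemma}[Sweep]\label{le:sweep}
Let the sweep be applied to a row family $X$. Let $Z$ be a row family of
the same shape with $\rank(X_\alpha-Z_\alpha)\leq k_\alpha$ for all
$\alpha\in\Nr$. Then
\begin{subequations}
\begin{align}
  \sum_{\alpha\in\Nr}\lambda_\alpha
  &=\sum_{b\in\Adm}\bigl(\|X_b\|^2-\|T_{\brow(b)}X_b\|^2\bigr),
  \label{eq:sweep1}\\
  \sum_{\alpha\in\Nr}(\lambda_\alpha-k_\alpha\tau_\alpha^2)
  &\leq\sum_{b\in\Adm}\bigl(\|Z_b\|^2-\|T_{\brow(b)}Z_b\|^2\bigr).
  \label{eq:sweep2}
\end{align}
\end{subequations}
The same holds for column families, with $\Nc$ and $\bcol(b)$.
\end{lemma}
\begin{proof}
Let $F$ be any row family, let $b\in\Adm$, and let
$\alpha\in\desc(\brow(b))$. The quantity
$\|\widehat T_\alpha F_b|_{\hat\alpha}\|^2$ equals
$\|F_b|_{\hat\alpha}\|^2$ if $\alpha$ has no sons, and otherwise it equals
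$\sum_{\alpha'\in\sons(\alpha)}\|T_{\alpha'}F_b|_{\hat\alpha'}\|^2$.
Since $\desc(\brow(b))$ is a tree whose leaves partition the rows of
$F_b$, we have the telescoping sum
\begin{equation}\label{eq:telescope_block}
  \sum_{\alpha\in\desc(\brow(b))}
  \bigl(\|\widehat T_\alpha F_b|_{\hat\alpha}\|^2
       -\|T_\alpha F_b|_{\hat\alpha}\|^2\bigr)
  =\|F_b\|^2-\|T_{\brow(b)}F_b\|^2 .
\end{equation}
We sum over $b$ and collect the terms with the same $\alpha$ to get
\begin{equation}\label{eq:telescope}
  \sum_{\alpha\in\Nr}
  \bigl(\|\widehat T_\alpha F_\alpha\|^2
       -\|M_\alpha\widehat T_\alpha F_\alpha\|^2\bigr)
  =\sum_{b\in\Adm}\bigl(\|F_b\|^2-\|T_{\brow(b)}F_b\|^2\bigr).
\end{equation}
For $F=X$, the terms on the left equal $\lambda_\alpha$ by
(\ref{eq:invariant1}) and (\ref{eq:loss}). For $F=Z$, they are at least
$\lambda_\alpha-k_\alpha\tau_\alpha^2$ by (\ref{eq:residual}), because
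$\widehat X_\alpha-\widehat T_\alpha Z_\alpha
=\widehat T_\alpha(X_\alpha-Z_\alpha)$ has rank at most $k_\alpha$.
\end{proof}

\begin{theorem}[Error estimate]\label{th:error}
Let $G\in\bbbc^{\Idx\times\Idx}$, let the thresholds be chosen in any
way, and let $\Lambda:=\sum_{\alpha\in\Nd}\lambda_\alpha$. For all $\bk$
and all $H\in\DHH(\bk)$ we have
\begin{equation*}
  \|G-\widetilde G\|^2\leq\Lambda
  \leq\|G-H\|^2+\sum_{\alpha\in\Nd}k_\alpha\tau_\alpha^2 .
\end{equation*}
\end{theorem}
\begin{proof}
Adding (\ref{eq:sweep1}) for the two sweeps yields
\begin{equation*}
  \Lambda=\sum_{b\in\Adm}
   \bigl(\|G_b\|^2-\|T_{\brow(b)}G_bT_{\bcol(b)}^*\|^2\bigr).
\end{equation*}
By (\ref{eq:invariant2}) we have
$\|T_{\brow(b)}G_bT_{\bcol(b)}^*\|
=\|C_{\brow(b)}^*\widetilde S_bC_{\bcol(b)}\|\leq\|\widetilde S_b\|$.
Since $\widetilde G_b$ is an orthogonal projection of $G_b$, we also have
$\|G_b-\widetilde G_b\|^2=\|G_b\|^2-\|\widetilde S_b\|^2$.
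The first inequality follows.

Let $\Delta:=G-H$. For the first sweep we use $Z_b:=\Delta_b$, so that
$G_\alpha-Z_\alpha=H_\alpha$. For the second sweep we use
$Z_b:=(T_{\brow(b)}\Delta_b)^*$, so that
\begin{align*}
  Y_\alpha-Z_\alpha&=H_\alpha\diag(T_{\brow(b)}^*)_{b\in\Bl_\alpha} &
  &\text{ for all }\alpha\in\Nc .
\end{align*}
In both cases Lemma~\ref{le:ranks} provides the rank condition of
Lemma~\ref{le:sweep}. Adding the two instances of (\ref{eq:sweep2})
gives
\begin{equation*}
  \Lambda-\sum_{\alpha\in\Nd}k_\alpha\tau_\alpha^2
  \leq\sum_{b\in\Adm}
   \bigl(\|\Delta_b\|^2-\|T_{\brow(b)}\Delta_bT_{\bcol(b)}^*\|^2\bigr)
  \leq\|\Delta\|^2 .
\end{equation*}
\end{proof}

\begin{remark}[Spectral norm]
The local error control of \cite[Section~6]{Bo17} remains available for
the row basis: we have
\begin{align*}
  \|G_\alpha-Q_\alpha Q_\alpha^*G_\alpha\|_2^2
  &\leq\sum_{\beta\in\desc(\alpha)}\tau_\beta^2 &
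  &\text{ for all }\alpha\in\Nr .
\end{align*}
For a unit vector $x$, (\ref{eq:invariant2}) bounds
$\|(I-Q_\alpha Q_\alpha^*)G_\alpha x\|^2$ by
$\|G_\alpha x\|^2-\|T_\alpha G_\alpha x\|^2$. This difference telescopes
over $\beta\in\desc(\alpha)$ as in (\ref{eq:telescope_block}), and the
second part of (\ref{eq:loss}), applied to $x$ padded with zeros, bounds
each term by $\tau_\beta^2$. We make no claim of quasi-optimality in the
spectral norm.
\end{remark}

% ============================================================
\section{Quasi-optimality}

It remains to choose the thresholds. If a rank $r$ is prescribed, we take
the smallest threshold that respects it,
\begin{equation}\label{eq:fixed_rank}
  \tau_\alpha:=\sigma_{r+1}(\widehat X_\alpha).
\end{equation}

\begin{theorem}[Quasi-optimality]\label{th:quasi}
For every format and every $G\in\bbbc^{\Idx\times\Idx}$, the algorithm
with the thresholds (\ref{eq:fixed_rank}) returns
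$\widetilde G\in\DHH(r)$ such that
\begin{align*}
  \|G-\widetilde G\|^2\leq\Lambda
  &\leq\frac{r+1}{r+1-k}\,\min_{H\in\DHH(k)}\|G-H\|^2 &
  &\text{ for all }k\in\{0,\dots,r\}.
\end{align*}
\end{theorem}
\begin{proof}
We have $r_\alpha\leq r$ and $\lambda_\alpha\geq(r+1)\tau_\alpha^2$ for
all $\alpha$. Theorem~\ref{th:error} therefore gives
$\Lambda\leq\|G-H\|^2+\frac{k}{r+1}\Lambda$ for all $H\in\DHH(k)$.
\end{proof}

Since $\Lambda$ is computed by the algorithm, the theorem also supplies
an a posteriori lower bound for the best approximation error.

\begin{remark}[Undamped truncation]\label{re:undamped}
The algorithm of \cite{Bo17} with rank $r\geq k$ uses
$M_\alpha=(u_1\ \cdots\ u_r)^*$ and treats $G$ and $G^*$ independently.
In this case $T_\alpha=Q_\alpha^*$, and (\ref{eq:telescope}) shows that
the squared error of the projection onto the row basis is
\begin{equation*}
  \sum_{\alpha\in\Nr}\sum_{j>r}\sigma_j(\widehat T_\alpha G_\alpha)^2
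  \leq\sum_{\alpha\in\Nr}\|G_\alpha-H_\alpha\|^2
  \leq(p+1)\|G-H\|^2
\end{equation*}
for $H\in\DHH(k)$, since every entry appears at most once per level.
Adding the column error gives the factor $2p+2$, as in \cite{Am26} for
HSS matrices.

For $r=k$, Theorem~\ref{th:quasi} improves on this bound if $k\leq 2p$,
and the better of the two approximations has the factor
$\min\{k+1,2p+2\}$. For $r\geq2k-1$, the factor of
Theorem~\ref{th:quasi} is at most $2$, regardless of $k$ and $p$.
\end{remark}

In applications it is more common to prescribe an accuracy and to let the
ranks vary. To compare rank distributions, we need a measure of their
cost. Apart from the inadmissible blocks, which are fixed, we store
$(\#\hat\alpha)k_\alpha$ coefficients for each $\alpha\in\Nd$ without
sons, and $k_\alpha k_\beta\leq(k_\alpha^2+k_\beta^2)/2$ coefficients for
each transfer or coupling matrix joining two directed clusters $\alpha$
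and $\beta$.

\begin{definition}[Storage bound]
For $\alpha\in\Nd$, let $a_\alpha:=\#\hat\alpha$ if $\alpha$ has no sons
and $a_\alpha:=0$ otherwise. Let $2d_\alpha\geq1$ be the number of
transfer and coupling matrices that join $\alpha$ to another element of
$\Nd$. The \emph{storage bound} of $\bk$ is
\begin{align*}
  \mem(\bk)&:=\sum_{\alpha\in\Nd}w_\alpha(k_\alpha), &
  w_\alpha(x)&:=a_\alpha x+d_\alpha x^2 .
\end{align*}
\end{definition}

This number is an upper bound for the storage taken by the bases and the
coupling matrices. For a constant rank $k$ it is exact, and we denote it
by $\mem(k)$.

Given a parameter $\mu>0$, we balance loss and storage as follows. Write
$\sigma_j=\sigma_j(\widehat X_\alpha)$, let $j$ be the largest positive
integer with $\sigma_j^2>\mu(a_\alpha+d_\alpha j)$, or zero if there is
none, and set
\begin{equation}\label{eq:adaptive}
  \tau_\alpha^2:=\max\{\sigma_{j+1}^2,\ \mu(a_\alpha+d_\alpha j)\}.
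\end{equation}

\begin{lemma}[Adaptive thresholds]\label{le:adaptive}
With the thresholds (\ref{eq:adaptive}) we have
\begin{align*}
  \mu\mem(\br)\leq\Lambda&\leq2\|G-H\|^2+2\mu\mem(\bk) &
  &\text{ for all }\bk\text{ and }H\in\DHH(\bk).
\end{align*}
\end{lemma}
\begin{proof}
Let $\alpha\in\Nd$. Since $j$ is maximal, there is a real number
$x\in[j,j+1]$ with $\tau_\alpha^2=\mu(a_\alpha+d_\alpha x)$.
We have $\sigma_{j+1}\leq\tau_\alpha$ and therefore $r_\alpha\leq j\leq x$.
The first $j$ singular values are at least $\tau_\alpha$, so
$\lambda_\alpha\geq j\tau_\alpha^2$. If $x>j$, then
$\tau_\alpha=\sigma_{j+1}$ and even
$\lambda_\alpha\geq(j+1)\tau_\alpha^2$. In both cases
\begin{equation*}
  \lambda_\alpha\geq x\tau_\alpha^2=\mu w_\alpha(x)
  \geq\mu w_\alpha(r_\alpha),
\end{equation*}
and summation yields the first inequality. We also obtain
\begin{equation*}
  k_\alpha\tau_\alpha^2=\mu(a_\alpha k_\alpha+d_\alpha k_\alpha x)
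  \leq\mu w_\alpha(k_\alpha)+\tfrac12\mu d_\alpha x^2
  \leq\mu w_\alpha(k_\alpha)+\tfrac12\lambda_\alpha ,
\end{equation*}
so Theorem~\ref{th:error} gives
$\Lambda\leq\|G-H\|^2+\mu\mem(\bk)+\Lambda/2$.
\end{proof}

\begin{theorem}[Quasi-optimal storage]\label{th:storage}
Let $G\neq0$ and $0<\epsilon\leq\|G\|$. Run the algorithm with the
thresholds (\ref{eq:adaptive}), starting with $\mu=2\|G\|^2$ and halving
$\mu$ until $\Lambda\leq\epsilon^2$. This takes at most
$2+\log_2(1+4\mem(n)\|G\|^2/\epsilon^2)$ runs, and the last one yields
$\|G-\widetilde G\|\leq\epsilon$. The ranks of every run satisfy
\begin{equation*}
  \mem(\br)\leq6\min\{\mem(\bk)\ :\ \dist(G,\DHH(\bk))\leq\epsilon/2\}.
\end{equation*}
\end{theorem}
\begin{proof}
Lemma~\ref{le:adaptive} with $H=G\in\DHH(n)$ gives
$\Lambda\leq2\mu\mem(n)$, which bounds the number of runs. The error
bound follows from Theorem~\ref{th:error}.

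In the first run we have
$\sigma_1(\widehat X_\alpha)^2\leq\|G\|^2\leq\mu d_\alpha$, so all ranks
vanish. Now consider a later run with parameter $\mu$, and let
$\dist(G,\DHH(\bk))\leq\epsilon/2$. The preceding run used $2\mu$ and was
rejected, so Lemma~\ref{le:adaptive} implies
$\epsilon^2<\epsilon^2/2+4\mu\mem(\bk)$. Applying the lemma to the
current run, we conclude
\begin{equation*}
  \mu\mem(\br)\leq\epsilon^2/2+2\mu\mem(\bk)\leq6\mu\mem(\bk).
\end{equation*}
\end{proof}

\begin{remark}[High-frequency problems]\label{re:helmholtz}
Under the geometric assumptions of \cite[Section~5]{Bo17}, the storage
theorem of that section gives $\mem(k)=\Ord(nk+(p+1)\kappa^2k^2)$.
Theorem~\ref{th:storage} reaches this bound whenever \emph{some}
approximation of rank $k$ and accuracy $\epsilon/2$ exists. If a
non-uniform rank distribution has a smaller storage bound, the algorithm
matches that bound as well, up to the factor six.
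\end{remark}

% ============================================================
\section{Complexity}

As in \cite{Bo17}, we charge $\Ord(lm\min\{l,m\})$ operations for the
singular value decomposition of an $l\times m$ matrix. The work of our
algorithm is then polynomial in the size of the input for every format.
For sharper bounds we use the assumptions of \cite{Bo17} that there are
constants $\Csn$ and $\Crs$ with
\begin{subequations}\label{eq:tree}
\begin{align}
  \#\sons(t)&\leq\Csn,\quad\#\sons(t)\neq1 &
  &\text{ for all clusters }t,\\
  \Crs^{-1}r&\leq\#\hat t\leq\Crs r &
  &\text{ for all leaves }t.
\end{align}
\end{subequations}
The hidden constants in this section depend only on $\Csn$ and $\Crs$.

\begin{theorem}[Complexity]\label{th:complexity}
Let (\ref{eq:tree}) hold. With the thresholds (\ref{eq:fixed_rank}), the
algorithm takes $\Ord(rn^2)$ operations.
\end{theorem}
\begin{proof}
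By (\ref{eq:tree}), the subtree rooted at a cluster $t$ has at most
$2\Crs\#\hat t/r$ elements, and every $\widehat X_\alpha$ has $\Ord(r)$
rows. If it has $m_\alpha$ columns, then $r_\alpha\leq m_\alpha$, and all
steps for $\alpha$ take $\Ord(r^2m_\alpha)$ operations.

Fix a cluster $t$. In the first sweep, a block belongs to at most one of
the sets $\Bl_{(t,c)}$. All blocks in these sets contain the rows
$\hat t$, so their column sets are disjoint, and we get
$\sum_cm_{(t,c)}\leq n$. This also holds in the second sweep, because
$Y_b$ has no more columns than $G_b^*$. The sweeps thus take $\Ord(r^2n)$
operations for each of the $\Ord(n/r)$ clusters.

Using the transfer matrices, $Q_\alpha^*$ can be applied to a vector in
$\Ord(r\#\hat\alpha)$ operations. Hence $\widetilde S_b$ costs
$\Ord(r\,\#\hat t\,\#\hat s)$ operations for $b=(t,s)$, and the sum over
all blocks is $\Ord(rn^2)$.
\end{proof}

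If $G$ is already a $\DHH$-matrix, e.g., the result of directional
interpolation, the quadratic cost can be avoided by means of weight
matrices, a technique we take from \cite{BB20}.

\begin{theorem}[Recompression]\label{th:recompression}
Let (\ref{eq:tree}) hold, and let $G\in\DHH(K)$, $K\geq r$, be given by
the leaf and transfer matrices of bases $V_\alpha$ and by coupling
matrices $S_b$. Then the bases and coupling matrices of the approximation
in Theorem~\ref{th:quasi} can be computed in $\Ord(K\mem(K))$ operations.
\end{theorem}
\begin{proof}
Consider a sweep for a row family $X_b=V_{\brow(b)}F_b$ for which the
$K\times K$ matrices $F_bF_b^*$ are known. The set $\Bl_\alpha$ is the
disjoint union of $\{b:\brow(b)=\alpha\}$ and the sets $\Bl_\beta$ of the
fathers $\beta\in\Nr$ of $\alpha$. Hence
$X_\alpha X_\alpha^*=V_\alpha\Gamma_\alpha V_\alpha^*$ with the top-down
recursion
\begin{equation*}
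  \Gamma_\alpha:=\sum_{b\,:\,\brow(b)=\alpha}F_bF_b^*
   +\sum_{\beta\,:\,\alpha\in\sons(\beta)}
      E_{\alpha\beta}\Gamma_\beta E_{\alpha\beta}^* .
\end{equation*}
The matrix $\widehat P_\alpha:=\widehat T_\alpha V_\alpha$ equals
$V_\alpha$ if $\alpha$ has no sons. Otherwise it is obtained by stacking
the products $M_{\alpha'}\widehat P_{\alpha'}E_{\alpha'\alpha}$. We can
therefore proceed bottom-up and find $\tau_\alpha$ and $M_\alpha$ by
diagonalizing
$\widehat X_\alpha\widehat X_\alpha^*
=\widehat P_\alpha\Gamma_\alpha\widehat P_\alpha^*$.

In the first sweep we have $F_b=S_bV_{\bcol(b)}^*$, and the required Gram
matrices $V_\alpha^*V_\alpha$ are computed bottom-up from
(\ref{eq:nested}). The second sweep has the same form, with
$Y_b=V_{\bcol(b)}(M_{\brow(b)}\widehat P_{\brow(b)}S_b)^*$.
A last bottom-up recursion provides the products $Q_\alpha^*V_\alpha$,
from which $\widetilde S_b$ is obtained by two multiplications.

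Altogether we spend $\Ord(K^3)$ operations per directed cluster, transfer
matrix and coupling matrix. Their total number is at most
$3\sum_\alpha d_\alpha\leq3\mem(K)/K^2$.
\end{proof}

If $\mem(K)$ obeys the estimate of Remark~\ref{re:helmholtz}, this
amounts to $\Ord(nK^2+(p+1)\kappa^2K^3)$ operations.

% ============================================================
\section{Lower bounds}

\paragraph*{Undamped truncation.}
We first show that the dependence on $p$ in Remark~\ref{re:undamped} is a
property of the standard algorithm, even for HSS matrices and even if the
rank is increased by a constant factor.

\begin{theorem}[Undamped truncation]\label{th:undamped}
Let $1\leq k\leq r$ and $p\geq3$. Consider the HSS format for a perfect
binary tree of depth $p$ with $r$ indices per leaf. There is a matrix $G$
with $\dist(G,\DHH(k))^2\leq2r$ for which the undamped algorithm with
rank $r$ has a squared error of at least $k(p-2)$.
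\end{theorem}
\begin{proof}
We omit the directions. Let $t_0$ be the root, and let $t_\ell$ and
$s_\ell$ be the sons of $t_{\ell-1}$. Let $A$ have $r$ entries $\sqrt2$,
in distinct rows of $\hat t_p$ and distinct columns of $\hat s_1$. For
each $\ell\in\{2,\dots,p-1\}$, let $H$ have $k$ entries $1$, in distinct
rows of $\hat s_{\ell+1}$ and distinct columns of $\hat s_\ell$. All
other entries are zero, and we set $G:=A+H$.

The entries of $H$ with index $\ell$ lie in the block $(t_\ell,s_\ell)$.
They appear in $H_\alpha$ only if $\alpha$ is the row cluster $t_\ell$, a
row cluster in $\desc(s_{\ell+1})$, or a column cluster in
$\desc(s_\ell)$. No $\alpha$ occurs for two values of $\ell$. Hence
$H\in\DHH(k)$, and we have $\|G-H\|^2=2r$.

The range of $Q_{t_p}$ is $\bbbc^{\hat t_p}$. Assume that the same holds
for $Q_{t_{\ell+1}}$, where $2\leq\ell\leq p-1$. In the subtree of the
row cluster $s_{\ell+1}$, all matrices $G_\alpha$ have rank at most $k$
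and are reproduced exactly. Therefore $\widehat X_{t_\ell}$ has $r$
singular values $\sqrt2$ stemming from $A$ and $k$ singular values $1$
stemming from $H$, and the range of $Q_{t_\ell}$ is again
$\bbbc^{\hat t_p}$. By induction, all $k(p-2)$ entries of $H$ are lost.
\end{proof}

\paragraph*{Arbitrary algorithms.}
We now turn to the optimality of the constant in Theorem~\ref{th:quasi}.
We fix $1\leq k\leq r$ and let $q:=r+1$. The proof starts from a covering
problem for $q$-tuples, arranges the tuples in a switching network, and
then interprets the network as a format.

A \emph{unique game} is a bipartite multigraph with sides $\mathcal{X}$
and $\mathcal{Y}$, all $x\in\mathcal{X}$ having the same degree, together
with a permutation $\pi_e$ of $\{1,\dots,R\}$ for each edge. An
assignment $\phi:\mathcal{X}\cup\mathcal{Y}\to\{1,\dots,R\}$ satisfies
$e=(x,y)$ if $\phi(x)=\pi_e(\phi(y))$. The \emph{value} of the game is
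the largest fraction of edges satisfied by one assignment. We use the
Unique Games Conjecture \cite{Kh02} as a hypothesis, in the following
form (see \cite{KR08,KKMO07} for the regularity):
\begin{quote}
(UGC)\quad For every $\zeta>0$ there is an $R$ for which it is NP-hard to
distinguish games of value at least $1-\zeta$ from games of value at most
$\zeta$.
\end{quote}

We also need a special case of a theorem of Mossel
\cite[Theorem~1.14]{Mo10}. Let $\Sigma$ be a finite set, and let $P$ be a
distribution on $\Sigma^q$ all of whose marginals equal $\omega$. Assume
that, for every splitting of the $q$ components into two non-empty sets,
the maximal correlation between the two parts is less than one. For a
function $g$ on $(\Sigma^R,\omega^{\otimes R})$, the \emph{influence}
$\Inf_j(g)$ is the expected variance of $g$ with respect to the $j$-th
variable when the others are held fixed. Then for every $\delta>0$ there
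are $\gamma_0,\theta>0$, independent of $R$, such that all
$g:\Sigma^R\to[0,1]$ satisfy
\begin{equation}\label{eq:mossel}
  \Ex g\geq\delta/2\ \text{ and }\ \max_j\Inf_j(g)\leq\theta
  \quad\Longrightarrow\quad
  \Ex\prod_{i=1}^qg(z_i)\geq\gamma_0,
\end{equation}
where $(z_1,\dots,z_q)$ is drawn from $P^{\otimes R}$.

Given a list of $m$ tuples in $\mathcal{V}^q$, for a finite set
$\mathcal{V}$ of \emph{labels}, we let $\nu(U)$ denote the fraction of
the $qm$ entries that lie in $U\subseteq\mathcal{V}$. The next lemma is a
variant of a theorem of Bansal and Khot \cite{BK10}. We need a constant
fraction of tuples in the second case, and so we include a proof along
the standard lines of \cite{KKMO07}.

\begin{lemma}[Tuples]\label{le:tuples}
Assume (UGC). For every rational $\delta\in(0,1/4)$ there is a $\gamma>0$
such that, for every $\beta>0$, it is NP-hard to distinguish the
following two kinds of lists.
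\begin{itemize}
\item[(a)] There is a set $\mathcal{K}\subseteq\mathcal{V}$ with
  $\nu(\mathcal{K})\geq k/q-\delta$ such that at most $\beta m$ tuples
  have more than $k$ entries in $\mathcal{K}$.
\item[(b)] For every $U\subseteq\mathcal{V}$ with $\nu(U)\geq\delta$, at
  least $\gamma m$ tuples belong to $U^q$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Sigma:=\{0,\dots,q\}$ and $\eta:=\delta/2$. To \emph{perturb} a
word means to replace each letter by $0$, independently, with probability
$\eta$. Let $P$ be the distribution of a perturbed uniformly random
permutation of $(1,\dots,q)$. If two complementary parts had maximal
correlation one, there would be non-constant functions of these parts
that agree on the support of $P$. This is impossible, since the support
is closed under replacing one part by zeros. We can thus take $\gamma_0$
and $\theta$ from (\ref{eq:mossel}). We set $\gamma:=\gamma_0\delta/4$
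and choose $\zeta<\min\{\beta/q,\ \delta\eta\theta^2/16\}$.

Given a unique game, let $\mathcal{V}:=\mathcal{Y}\times\Sigma^R$. We
draw a uniform $x\in\mathcal{X}$, independent uniform edges $e_i=(x,y_i)$
for $i=1,\dots,q$, and $(z_1,\dots,z_q)$ from $P^{\otimes R}$. We perturb
each $z_i$ once more to get $\tilde z_i$, and we form the tuple with the
entries $(y_i,\tilde z_i\circ\pi_{e_i})$. As $q$, $\eta$ and $R$ are
constants, this distribution can be written in polynomial time as a list
with repetitions.

If $\phi$ satisfies a fraction $1-\zeta$ of the edges, we let
$\mathcal{K}:=\{(y,z):z_{\phi(y)}\in\{1,\dots,k\}\}$ and have
$\nu(\mathcal{K})=(1-\eta)^2k/q\geq k/q-\delta$. With probability at
least $1-q\zeta$, all $e_i$ are satisfied. Membership of the $i$-th entry
in $\mathcal{K}$ is then decided by the letter $(\tilde z_i)_{\phi(x)}$,
and the non-zero ones among these $q$ letters are distinct. This
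proves~(a).

Now assume that (b) fails for a set $U$. We show that the value exceeds
$\zeta$. Let $f_y(z)$ be the probability that $(y,\tilde z)\in U$ for a
perturbation $\tilde z$ of $z$. A single perturbed letter has the
distribution $\tilde\omega\geq(1-\eta)\omega$. The operator
$h\mapsto(1-\eta)h+\eta h(0)$ from $L^2(\tilde\omega)$ to $L^2(\omega)$
therefore preserves constants and means and multiplies variances by at
most $1-\eta$. Expanding the indicator function of $\{z:(y,z)\in U\}$ in
tensor products of the singular functions of this operator gives
\begin{equation}\label{eq:total_influence}
  \sum_{j=1}^R\Inf_j(f_y)\leq\max_{d\geq0}d(1-\eta)^d\leq1/\eta .
\end{equation}
Let $g_x(z)$ be the mean of $f_y(z\circ\pi_e)$ over the edges $e=(x,y)$
at $x$. The mean of $\Ex g_x$ over $x$ is $\nu(U)\geq\delta$, so
$\Ex g_x\geq\delta/2$ for a fraction of at least $\delta/2$ of all $x$.
The mean of $\Ex\prod_ig_x(z_i)$ over $x$ is the fraction of tuples in
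$U^q$, which is less than $\gamma_0\delta/4$. By (\ref{eq:mossel}), a
fraction of at least $\delta/4$ of all $x$ has an index $\phi(x)$ with
$\Inf_{\phi(x)}(g_x)>\theta$.

Influences are convex and bounded by one. For such an $x$, a fraction of
at least $\theta/2$ of its edges $e=(x,y)$ hence satisfies
$\Inf_j(f_y)\geq\theta/2$ for $j=\pi_e^{-1}(\phi(x))$. By
(\ref{eq:total_influence}), each $f_y$ has at most $2/(\eta\theta)$
indices of influence at least $\theta/2$. Choosing $\phi(y)$ at random
among them, if there are any, satisfies an expected fraction of at least
$\delta\eta\theta^2/16>\zeta$ of the edges.
\end{proof}

Let a list with tuples numbered by $\bbbz_m$ be given. By repeating the
list, we may assume that every label that occurs does so at least
$2q/\delta$ times. We choose
\begin{align*}
  c_0&:=\frac{\gamma^2(\delta/2)^{2q}}{2q}, &
  L&:=\Bigl\lceil\frac{q}{\delta c_0}\Bigr\rceil, &
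  \beta&:=\frac{\delta}{L+1},
\end{align*}
which is possible because $\gamma$ does not depend on $\beta$.

We call the elements $x\in\bbbz_m^L$ \emph{wires}. Each wire has $q$
\emph{places}, labeled with the entries of tuple number $x_1+\dots+x_L$.
Every axis-parallel line in $\bbbz_m^L$ thus contains each tuple of the
list exactly once. At stage $0$ we put one \emph{packet} on each of the
$N:=qm^L$ places. To reach stage $\ell\in\{1,\dots,L\}$, we consider each
line parallel to the $\ell$-th axis and each label, and we permute the
packets on the places of this line with this label, uniformly and
independently.

A packet never changes its label. If it starts on the wire $x$ and ends
on the wire $y$, then at stage $\ell$ it is on the wire
\begin{equation}\label{eq:wire}
  (y_1,\dots,y_\ell,x_{\ell+1},\dots,x_L).
\end{equation}
A \emph{group} is the set of the $q$ packets that are on one wire at one
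stage.

\begin{lemma}[Network]\label{le:network}
In case (a), there is a set of at least $(k/q-2\delta)N$ packets that
contains at most $k$ members of each group. In case (b), with probability
at least $1-e^{-N}$, every set of at least $4\delta N$ packets contains a
group.
\end{lemma}
\begin{proof}
In case (a), we take the $\nu(\mathcal{K})N$ packets with labels in
$\mathcal{K}$ and remove those that ever visit a wire with more than $k$
labels in $\mathcal{K}$. At most $(L+1)\beta N=\delta N$ packets are
removed.

In case (b), we fix a set $S$ of at least $4\delta N$ packets and a stage
$\ell\geq1$, and we condition on the earlier stages. On at least
$2\delta m^{L-1}$ of the lines parallel to the $\ell$-th axis, $S$
occupies a fraction of at least $2\delta$ of the places. Consider such a
line, and let $U$ be the set of labels for which $S$ occupies a fraction
of at least $\delta$ of the corresponding places. Then
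$2\delta\leq\nu(U)+\delta$, so at least $\gamma m$ wires of the line have
all their labels in $U$.

Let $J$ be the number of wires of this line that carry only packets of
$S$ at stage $\ell$. We fill the places of a wire with labels in $U$ one
after the other. If a label has $d\geq2q/\delta$ places on the line, the
conditional probability of drawing a packet of $S$ is at least
$(\delta d-q)/d\geq\delta/2$. Hence $\Ex J\geq\gamma(\delta/2)^qm$.

Exchanging two packets changes $J$ by at most one. Revealing the $qm$
places of the line in turn therefore gives a martingale with increments
bounded by one, and Azuma's inequality bounds the probability of $J=0$ by
$\exp(-(\Ex J)^2/(2qm))\leq\exp(-c_0m)$.

The lines of one stage are conditionally independent. Multiplying over
lines and stages, we find that $S$ contains no group with probability at
most $\exp(-2\delta c_0Lm^L)\leq e^{-2N}$. There are at most $2^N$ sets
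$S$.
\end{proof}

We now define the format. The index set consists of two copies
$\Idx_\mathrm{in}$ and $\Idx_\mathrm{out}$ of the set of places. The sons
of the root are a cluster $t_*$ carrying $\Idx_\mathrm{in}$ and, for each
wire $y$, a leaf $s_y$ carrying the places of $y$ in $\Idx_\mathrm{out}$.
For $\ell\in\{0,\dots,L\}$, the descendants of $t_*$ on level $1+L-\ell$
are obtained by fixing the coordinates $x_{\ell+1},\dots,x_L$, and the
directions on this level are the words of length $\ell$ over $\bbbz_m$,
as in Remark~\ref{re:special}. Level $0$ has a single direction. The
block tree ends on level $1$, and its admissible leaves are the blocks
$(t_*,s_y)$, with direction $y$.

For each packet, the matrix $G$ has an entry $1$ in the row of
$\Idx_\mathrm{in}$ given by its initial place and the column of
$\Idx_\mathrm{out}$ given by its final place. All other entries vanish.

Let $\alpha\in\Nr$ consist of the cluster $(x_{\ell+1},\dots,x_L)$ and
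the direction $(y_1,\dots,y_\ell)$. The non-zero entries of $G_\alpha$
then correspond to the packets on the wire (\ref{eq:wire}) at stage
$\ell$. For $\alpha=(s_y,y)\in\Nc$, they correspond to the packets on $y$
at stage $L$. Thus the non-zero entries of each $G_\alpha$ form a group,
and each group arises in this way.

\begin{lemma}[Approximation gap]\label{le:gap}
Let $\xi\in(0,1/3)$ be rational and let $\delta:=\xi^4/(12q^2)$.
In case (a) we have
\begin{equation*}
  \dist(G,\DHH(k))^2\leq(1-k/q+2\delta)N .
\end{equation*}
In case (b) we have, with probability at least $1-e^{-N}$,
\begin{equation*}
  \dist(G,\DHH(r))^2>(1-3\xi)N .
\end{equation*}
\end{lemma}
\begin{proof}
In case (a), we keep only the entries of $G$ that belong to the set
provided by Lemma~\ref{le:network}. The result is in $\DHH(k)$ by
Lemma~\ref{le:ranks}.

In case (b), let the event of Lemma~\ref{le:network} occur, and suppose
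that $H\in\DHH(r)$ satisfies $\|G-H\|^2\leq(1-3\xi)N$. Let $B$ be the
restriction of $H$ to $\Idx_\mathrm{in}\times\Idx_\mathrm{out}$, with
rows and columns indexed by the packets that start and end there. Then
$\|I-B\|^2\leq(1-3\xi)N$. The principal submatrix of $B$ for any group is
a $q\times q$ submatrix of some $H_\alpha$, so it is singular.

Let $S_0:=\{v:|B_{vv}|\geq\xi\}$. Each of the other packets contributes
at least $1-2\xi$ to $\|I-B\|^2$, which implies $\#S_0\geq\xi N$. We join
distinct $u,v\in S_0$ by an edge if $|B_{uv}|\geq\xi/q$ or
$|B_{vu}|\geq\xi/q$. There are at most $q^2N/\xi^2$ edges, so Tur\'an's
theorem provides an independent set of size at least
\begin{equation*}
  \frac{(\#S_0)^2}{\#S_0+2q^2N/\xi^2}\geq\frac{\xi^4}{3q^2}N=4\delta N .
\end{equation*}
This set contains a group. The corresponding principal submatrix is
strictly diagonally dominant and hence invertible, a contradiction.
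\end{proof}

\begin{theorem}[Optimality of the constant]\label{th:hardness}
Assume (UGC) and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Let
$1\leq k\leq r$ and
\begin{equation*}
  0<C<\sqrt{\frac{r+1}{r+1-k}} .
\end{equation*}
There is no randomized polynomial-time algorithm that, given a format and
a matrix $G$ with entries in $\{0,1\}$, returns a rational representation
of a matrix $\widetilde G\in\DHH(r)$ such that
$\|G-\widetilde G\|\leq C\dist(G,\DHH(k))$ holds with probability at
least $2/3$.
\end{theorem}
\begin{proof}
Since $C^2(1-k/q)<1$, we can choose $\xi$ in Lemma~\ref{le:gap} so small
that $C^2(1-k/q+2\delta)\leq1-3\xi$. The number $L$ depends only on $k$,
$r$ and $C$, so the format and the matrix can be constructed from a list
in randomized polynomial time.

We apply the supposed algorithm and test whether
$\|G-\widetilde G\|^2\leq(1-3\xi)N$. By Lemma~\ref{le:gap}, the test
succeeds with probability at least $2/3$ in case (a) and at most
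$e^{-N}<1/3$ in case (b). Lemma~\ref{le:tuples} then implies
$\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{proof}

\begin{remark}[Scope]
Under the hypotheses of Theorem~\ref{th:hardness}, a factor independent
of both the rank and the format can only be guaranteed in polynomial time
by increasing the rank proportionally, and Theorem~\ref{th:quasi} gives
the exact trade-off. The formats used in the proof do not come from a
mesh. We leave open whether smaller constants are attainable for
particular formats or for Helmholtz matrices.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{Am26} N.~Amsel, T.~Chen, F.~Duman Keles, D.~Halikias, C.~Musco,
C.~Musco, and D.~Persson. Quasi-optimal hierarchically semi-separable
matrix approximation. \emph{SIAM J. Matrix Anal. Appl.} 47, 2026.
arXiv:2505.16937.
\bibitem{BK10} N.~Bansal and S.~Khot. Inapproximability of hypergraph
vertex cover and applications to scheduling problems. \emph{ICALP}, 2010.
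\bibitem{BE85} R.~Bar-Yehuda and S.~Even. A local-ratio theorem for
approximating the weighted vertex cover problem.
\emph{Ann. Discrete Math.} 25, 1985.
\bibitem{BKV15} M.~Bebendorf, C.~Kuske, and R.~Venn. Wideband nested
cross approximation for Helmholtz problems. \emph{Numer. Math.} 130, 2015.
\bibitem{Bo17} S.~B\"orm. Directional $\mathcal{H}^2$-matrix compression
for high-frequency problems. \emph{Numer. Linear Algebra Appl.} 24,
e2112, 2017. Section numbers refer to arXiv:1510.07087.
\bibitem{BB20} S.~B\"orm and C.~B\"orst. Hybrid matrix compression for
high-frequency problems. \emph{SIAM J. Matrix Anal. Appl.} 41, 2020.
\bibitem{BH02} S.~B\"orm and W.~Hackbusch. Data-sparse approximation by
adaptive $\mathcal{H}^2$-matrices. \emph{Computing} 69, 2002.
\bibitem{BH23} S.~B\"orm and J.~Henningsen. Memory-efficient compression
of $\DHH$-matrices for high-frequency problems. arXiv:2310.00111.
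\bibitem{BM17} S.~B\"orm and J.~M. Melenk. Approximation of the
high-frequency Helmholtz kernel by nested directional interpolation:
error analysis. \emph{Numer. Math.} 137, 2017.
\bibitem{Br91} A.~Brandt. Multilevel computations of integral transforms
and particle interactions with oscillatory kernels.
\emph{Comput. Phys. Commun.} 65, 1991.
\bibitem{CC26} C.~Cedillo Vayson de Pradenne and J.~Cotler. Proper
agnostic learning of matrix product states and tree tensor networks.
arXiv:2609.30148.
\bibitem{EY07} B.~Engquist and L.~Ying. Fast directional multilevel
algorithms for oscillatory kernels. \emph{SIAM J. Sci. Comput.} 29, 2007.
\bibitem{GLPW16} M.~Ghashami, E.~Liberty, J.~M. Phillips, and
D.~P. Woodruff. Frequent Directions: simple and deterministic matrix
sketching. \emph{SIAM J. Comput.} 45, 2016.
\bibitem{Kh02} S.~Khot. On the power of unique 2-prover 1-round games.
\emph{STOC}, 2002.
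\bibitem{KKMO07} S.~Khot, G.~Kindler, E.~Mossel, and R.~O'Donnell.
Optimal inapproximability results for MAX-CUT and other 2-variable CSPs?
\emph{SIAM J. Comput.} 37, 2007.
\bibitem{KR08} S.~Khot and O.~Regev. Vertex cover might be hard to
approximate to within $2-\varepsilon$. \emph{J. Comput. System Sci.} 74,
2008.
\bibitem{Le25} Q.-T. Le, L.~Zheng, E.~Riccietti, and R.~Gribonval.
Butterfly factorization with error guarantees. arXiv:2411.04506.
\bibitem{Li13} E.~Liberty. Simple and deterministic matrix sketching.
\emph{KDD}, 2013.
\bibitem{MWZ22} A.~V. Mahankali, D.~P. Woodruff, and Z.~Zhang.
Near-linear time and fixed-parameter tractable algorithms for tensor
decompositions. arXiv:2207.07417.
\bibitem{MB96} E.~Michielssen and A.~Boag. A multilevel matrix
decomposition algorithm for analyzing scattering from large structures.
\emph{IEEE Trans. Antennas Propag.} 44, 1996.
\bibitem{Mo10} E.~Mossel. Gaussian bounds for noise correlation of
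functions. \emph{Geom. Funct. Anal.} 19, 2010. arXiv:math/0703683.
\bibitem{Pe26} D.~Persson, P.~G. Beckman, T.~Chen, D.~Halikias, and
C.~Musco. A recursive butterfly factorization with optimality guarantees.
arXiv:2607.29361.
\bibitem{Ye26} A.~Yesypenko. Quasi-optimal randomized recovery of
$\mathcal{H}^2$ matrices. arXiv:2610.04574.
\end{thebibliography}

\end{document}
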